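\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\ba}{\bm\alpha}
\newcommand{\bg}{\bm\gamma}

\begin{document}

\title[Abelian instantons over AF and ALF geometries]{Abelian instantons over AF and toric ALF gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify finite energy harmonic 2-forms on every toric AF or ALF gravitational instanton and give an orthonormal basis in closed form. Without assuming symmetry, we show that all $U(1)$-bundles over a simply connected AF instanton carry anti-self-dual instantons exactly when the intersection form is negative semi-definite. If there is a Killing field which is a translation at infinity, we prove that this happens only for the Kerr and Chen-Teo metrics.
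\end{abstract}
\maketitle

\section{Introduction}

A \textbf{gravitational instanton} is a complete Ricci-flat 4-manifold whose curvature decays at infinity. It is asymptotically flat (AF) if its end is modelled on the quotient of $\R^4$ by a screw motion. Lapedes \cite{L} expected the Euclidean Kerr metrics to be the only non-flat AF examples, and Chen and Teo \cite{CT} found a second family. Many more are now known. Li and Sun \cite{LS} constructed toric AF instantons with every positive second Betti number, Teo \cite{T} wrote down the first new one, and Aksteiner \cite{A} has catalogued several hundred AF families along with new asymptotically locally flat (ALF) metrics.

Baird and Kunduri \cite{BK} studied Abelian gauge fields on the Chen-Teo metric. They showed that its $L^2$ harmonic 2-forms are spanned by three explicit forms, and deduced that each $U(1)$-bundle carries exactly one anti-self-dual instanton. Two of their forms come from a Killing field. The third was extracted from a supergravity solution specific to that metric.

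Our aim is to solve this problem on all toric AF and ALF instantons, and to find out how far the existence theorem of \cite{BK} extends. All manifolds are simply connected. The main result is Theorem \ref{main}. If the torus has $n$ fixed points, the space of $L^2$ harmonic 2-forms has dimension $n$. Its self-dual and anti-self-dual parts have orthonormal bases whose potentials are the components of
\[
\ba^\pm=\left(R_{\pm\pm}+\tfrac12u_\pm u_\pm^T\right)^{-1}u_\pm,\qquad R=\sqrt{\rho^2+(z-Z)^2}.
\]
Here $(\rho,z)$ are Weyl coordinates and $R_{\pm\pm}$ are the diagonal blocks of $R$. The symmetric $n\times n$ matrix $Z$ and the vectors $u_\pm$ are constants, read off from the metric along one half-axis. The formula gives the gauge potential and the action of every Abelian instanton.

The existence theorem turns out to be exceptional. On any AF manifold, the bundles that carry an anti-self-dual instanton are the lattice points of a subspace of $H^2(M;\R)$ of codimension $b^+$ (Theorem \ref{general}). If a Killing field extends the translation at infinity, then $b^+=0$ forces a gravitational instanton to be Kerr or Chen-Teo (Theorem \ref{rigid}). We have not been able to remove the Killing field from this last statement.

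Explicit $L^2$ harmonic forms were previously known on particular families, including multi-Taub-NUT \cite{Ru,F} and Schwarzschild \cite{EH}. Their number is computed in \cite{HHM} for fibred ends and in \cite{C} for flat ends, and Theorem \ref{general} is a mild refinement of those results. Closed formulas for the toric \emph{metrics} were recently obtained by Andersson, Dahl and Nilsson \cite{ADN}, by Dunajski, Mason and Tod \cite{DMT}, and by Aksteiner \cite{A}. These contain the rationality of the Ernst potentials on the axis, and they give the two forms that come from the Killing field. Our proof does not use them. It relies on a global, Riemannian version of the recursion of Kinnersley and Chitre \cite{KC}, which we show is a symmetric operator on $L^2$ harmonic forms, and on Neugebauer's linear system \cite{N}. The proof of Theorem \ref{rigid} adapts a divergence identity of Simon \cite{S}. Aksteiner, Andersson, Dahl, Nilsson and Simon \cite{AADNS} used that identity for circle-symmetric instantons with the topology of Kerr or Chen-Teo, whereas we assume no bound on $b_2$. In the toric case a closely related characterization is the degree one theorem of \cite{LS}.

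The paper is arranged as follows.
\begin{itemize}
\item[\S\ref{s2}] We count (anti-)self-dual forms on an arbitrary AF manifold.
\item[\S\ref{s3}] Given a Killing field, we describe these forms by scalar potentials.
\item[\S\ref{s4}] On a toric instanton, we express the intersection pairing through periods.
\item[\S\ref{s5}] We introduce the recursion operator, derive the closed formula and identify the instantons.
\item[\S\ref{s6}] We characterize the Kerr and Chen-Teo metrics.
\end{itemize}

\section{$L^2$ cohomology and harmonic forms}\label{s2}

Our model at infinity is
\[
g_0=(d\tau+N\cos\theta\,d\phi)^2+dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad r>r_0,
\]
oriented by $d\tau\wedge dr\wedge d\theta\wedge d\phi$. Put $K=\partial_\tau$ and $\Phi=\partial_\phi$. The pair $(\tau,\phi)$ is taken modulo a lattice of covolume $2\pi\ell$ for which $\Phi\pm NK$ have minimal period $2\pi$. Translations in $(\tau,\phi)$ form a torus $T$ with Lie algebra $\mathfrak t$. A $K$-invariant function on the model is a function on $E=\{r>r_0\}\subset\R^3$, and its integral is $\ell$ times its integral over $E$.

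An oriented, simply connected, complete 4-manifold $(M,g)$ is \textbf{ALF} if the complement of a compact set is identified with the model so that $|\nabla_0^k(g-g_0)|=O(r^{-\delta-k})$ for some $\delta\in(0,1)$ and all $k\ge 0$. It is \textbf{AF} if $N=0$. In that case $(\tau,\phi)\sim(\tau,\phi+2\pi)\sim(\tau+\ell,\phi+2\pi\varpi)$, where the twist $\varpi$ is any real number. We call $M$ \textbf{stationary} if $K$ extends to a Killing field of $g$, and \textbf{toric} if $T$ extends to an isometric action with connected stabilizers. We extend $r$ to a positive function on $M$.

Let $\HH=\HH^+\oplus\HH^-$ be the space of closed and co-closed $L^2$ 2-forms, split by the Hodge star, with inner product
\[
(\omega,\omega')=\frac1{8\pi\ell}\int_M\omega\wedge\star\omega'.
\]
There are natural maps $i:H^2_c(M)\to\HH$ and $j:\HH\to H^2(M)$, where $i$ is orthogonal projection. Recall that a closed $L^2$ form is cohomologous to its projection. Since $M$ is simply connected, anti-self-dual instantons on a $U(1)$-bundle $P$ correspond, up to gauge equivalence, to forms $F\in\HH^-$ with $j(F)=2\pi c_1(P)$.

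\begin{lemma}\label{cut}
If $\mu$ is a 1-form with $\mu/r\in L^2$ and $d\mu\in L^2$, then $d\mu\perp\HH$. Every form in $\HH$ is invariant under any Killing field that extends an element of $\mathfrak t$.
\end{lemma}

\begin{proof}
For cut-off functions $\chi_s=\chi_1(r/s)$ of compact support, $d(\chi_s\mu)\to d\mu$ in $L^2$. This gives the first claim. The second is due to Hitchin \cite{H}. We have
\begin{equation}\label{homot}
\exp(X)^*\omega-\omega=d\int_0^1\exp(sX)^*\iota_X\omega\,ds
\end{equation}
and $|X|=O(r)$, so the left side lies in both $\HH$ and $\HH^\perp$.
\end{proof}

Let $b^\pm$ be the numbers of positive and negative squares of the intersection form on $H^2_c(M)$.

\begin{theorem}\label{general}
Let $(M,g)$ be an AF manifold. Then $\dim\HH^\pm=b^\pm+1$, and each $U(1)$-bundle carries at most one anti-self-dual instanton up to gauge equivalence. The bundles that carry one are those whose Chern class lies in the subspace $j(\HH^-)$, which has codimension $b^+$. In particular, all bundles do so if and only if $b^+=0$.
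\end{theorem}

\begin{proof}
The cohomology of the end is generated by $d\tau$ and $\sin\theta\,d\theta\wedge d\phi$. The latter form is in $L^2$. So every class in $H^2(M)$ has an $L^2$ representative, and $j$ is onto. Let $\chi$ be supported in the end and equal to $1$ near infinity. Since $H^1(M)=0$, the class $e=[d(\chi\,d\tau)]\in H^2_c(M)$ is non-zero and spans the radical of the intersection form. Thus $b_2=b^++b^-+1$.

We claim that $i(e)$ spans $\ker j$. Let $\omega=d\sigma\in\HH$, and on the end let $\bar\sigma=f\,d\tau+b$ be the $T$-average of $\sigma$. Here $f$ is a function and $b$ is a 1-form on $E$, and $df,db\in L^2(E)$. Averaging \eqref{homot} over a fundamental domain in $\mathfrak t$ gives $\omega-d\bar\sigma=d\mu_1$ with $\mu_1/r\in L^2$. Hardy's inequality gives a constant $t$ with $(f-t)/r\in L^2$. Subtracting an exact form, we put $b$ in radial gauge, so that $\partial_rb=\iota_{\partial_r}db$. Hardy's inequality in one variable then bounds
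\[
\int r^{-2}\|b\|^2_{L^2(S^2)}dr\le C+C\int\|\partial_rb\|^2_{L^2(S^2)}dr<\infty,
\]
which says that $b/r\in L^2$. Hence on the end $\sigma$ is the sum of a closed form and a form in $rL^2$. It follows that $\omega=t'd(\chi\,d\tau)+d\mu$ on $M$, with $t'$ constant and $\mu/r\in L^2$. Lemma \ref{cut} proves the claim, and so $\dim\HH\le b_2+1$.

For $c\in H^2_c(M)$ and $\omega\in\HH$ we have $\int i(c)\wedge\omega=\int c\wedge\omega$. Therefore $i$ preserves intersection pairings, and it is injective because $j$ is onto. The pairing on $\HH$ is non-degenerate, of signature $(\dim\HH^+,\dim\HH^-)$. It has a subspace of signature $(b^+,b^-)$ with one-dimensional radical, so $\dim\HH^\pm\ge b^\pm+1$, and equality follows. Finally $\ker j$ is a null line, so $j$ is injective on $\HH^-$.
\end{proof}

\section{Harmonic forms on a manifold with a Killing field}\label{s3}

Let $(M,g)$ be a stationary ALF gravitational instanton and put $\lambda=|K|^2$. Because $g$ is Ricci-flat, the forms
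\[
u_\pm=(1\pm\star)\,dK^\flat
\]
are closed. They are $O(r^{-1-\delta})$. If $\omega$ is closed, $K$-invariant and (anti-)self-dual, then $\iota_K\omega=d\alpha$ for a function $\alpha$, its \textbf{potential}. Where $\lambda>0$ we recover $\omega=\lambda^{-1}(1\pm\star)(K^\flat\wedge d\alpha)$. We write the potential of $u_\pm$ as $1-\E_\pm$. The $\E_\pm$ are the Ernst potentials.

For two forms of the same duality, $\langle\iota_K\omega,\iota_K\omega'\rangle=\frac\lambda2\langle\omega,\omega'\rangle$. Taking the divergence of $\iota_K\omega$ therefore gives
\begin{equation}\label{pde}
\Delta\alpha=-\tfrac12\langle u_\pm,\omega\rangle=\lambda^{-1}\langle d\E_\pm,d\alpha\rangle .
\end{equation}
The notation $O_k(r^s)$ includes the corresponding bounds on $k$ derivatives.

\begin{lemma}\label{decay}
Let $\omega$ be closed, $K$-invariant and (anti-)self-dual, and suppose that $\omega\in L^2$ or $|\omega|=O(r^{-1})$. Then $\omega\in\HH^\pm$. After adding a constant to $\alpha$ we have, for some $\epsilon\in(0,\delta)$,
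\[
\alpha=\frac qr+O_2(r^{-1-\epsilon}),\qquad q=(u_\pm,\omega).
\]
\end{lemma}

\begin{proof}
On $E$, equation \eqref{pde} reads $\Delta_{\R^3}\alpha=O(r^{-\delta})\partial^2\alpha+O(r^{-1-\delta})\partial\alpha$, with corresponding bounds on the derivatives of the coefficients. If $\omega\in L^2$, interior estimates on annuli give $|d\alpha|=O(r^{-3/2})$. So in both cases $\alpha=O(\log r)$.

Suppose that $\alpha-c=O(r^s)$ with $c$ constant, $-1<s<1$ and $s-\delta\notin\Z$. Schauder estimates give $\Delta_{\R^3}\alpha=O(r^{s-\delta-2})$. This Poisson equation has a solution that is $O(r^{s-\delta})$. The difference from $\alpha$ is harmonic and sublinear, so it equals $c'+q/r+O(r^{-2})$. Finitely many repetitions give the expansion, and Schauder estimates control the derivatives of the remainder. Thus $\omega=O(r^{-2})$ is in $L^2$. This applies in particular to $u_\pm$. Integrating \eqref{pde} gives $-4\pi\ell q=-4\pi\ell\,(u_\pm,\omega)$.
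\end{proof}

From now on potentials tend to zero at infinity. Then $\E_\pm=\lambda\pm\zeta$, where $d\zeta=-\iota_K\star dK^\flat$. Potentials of general elements of $\HH$ are defined by linearity.

\section{Period integrals on a toric instanton}\label{s4}

\subsection{Weyl coordinates and rod structure}
Let $(M,g)$ be a toric ALF gravitational instanton. We use the following standard description \cite{KL1,KL2,ADN}. The orbit space is a half-plane with coordinates $z\in\R$ and $\rho\geq0$. The torus acts freely over $\rho>0$. There, after shifting $\tau$ and $\phi$ by functions of $(z,\rho)$,
\[
g=\lambda\vartheta^2+\lambda^{-1}\rho^2d\phi^2+e^{2\nu}(dz^2+d\rho^2),\qquad\vartheta=d\tau+\Omega\,d\phi .
\]
We take $d\tau\wedge dz\wedge d\rho\wedge d\phi$ to be positive. The fixed points of $T$, or nuts, $p_1,\dots,p_n$ lie over points $z_1<\dots<z_n$ of the axis $\rho=0$. They cut the axis into rods, whose preimages are surfaces $B_0,\dots,B_n$. Each $B_j$ is fixed by a circle with $2\pi$-periodic generator $v_j\in\mathfrak t$. The spheres $B_1,\dots,B_{n-1}$ form a basis of $H_2(M;\Z)$.

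Define $*$ on 1-forms of the half-plane by $*d\rho=dz$ and $*dz=-d\rho$. For such a 1-form $\mu$,
\begin{equation}\label{star}
\star(\vartheta\wedge\mu)=\frac\rho\lambda\,d\phi\wedge*\mu,\qquad\star(d\phi\wedge\mu)=-\frac\lambda\rho\,\vartheta\wedge*\mu .
\end{equation}
In particular $d\Omega=\rho\lambda^{-2}*d\zeta$.

A form $\omega\in\HH$ is $T$-invariant. The functions $\omega(K,\Phi)$ and $\star\omega(K,\Phi)$ are constant, and they vanish at a nut. Hence
\[
\omega=d\tau\wedge d\alpha+d\phi\wedge d\beta,
\]
where $d\beta=\iota_\Phi\omega$ and $\beta$ is smooth on $M$. Let $\omega\in\HH^\pm$. Lemma \ref{decay} gives $d\beta=\mp q\,d\cos\theta+O(r^{-1-\epsilon})$, and we fix the constant in $\beta$ by
\begin{equation}\label{beta}
\beta=\mp q\cos\theta+O(r^{-\epsilon}).
\end{equation}
Put $\gamma=\pm(\beta-\Omega\alpha)$. By \eqref{star}, the condition $\star\omega=\pm\omega$ and equation \eqref{pde} become
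\begin{equation}\label{gamma}
d\gamma=\frac\rho\lambda*d\alpha\mp\frac{\rho\alpha}{\lambda^2}*d\zeta,\qquad d(\rho*d\alpha)=\frac\rho\lambda\,d\E_\pm\wedge*d\alpha .
\end{equation}
Reversing the orientation of $M$ and the sign of $\Phi$ exchanges the two cases and leaves $z,\rho,\alpha,\gamma$ unchanged.

\subsection{The intersection pairing}
Let $\det$ be the area form on $\mathfrak t$ that is unimodular on the lattice of $2\pi$-periodic fields, with sign chosen so that $\det(K,\Phi)=2\pi/\ell$. Put $k_j=\det(K,v_j)$ and $l_j=\det(\Phi,v_j)$. Note that $k_0\neq0$. Choose a lattice vector $w_j$ with $\det(w_j,v_j)=1$, and orient $B_j$ by $(w_j,\partial_z)$. For $\omega\in\HH$ let $m_j=\frac1{2\pi}\int_{B_j}\omega$, where $0\le j\le n$.

Since $\iota_{v_j}\omega=0$ along $B_j$, the point $(\alpha,\beta)$ moves on a straight line as $z$ runs over the $j$th rod. Its total displacement is
\begin{equation}\label{period}
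(\Delta_j\alpha,\Delta_j\beta)=m_j\,(k_j,l_j).
\end{equation}

\begin{prop}\label{pairing}
The periods embed $\HH$ in the hyperplane $\sum_{j=0}^nk_jm_j=0$, so $\dim\HH\le n$. Moreover
\begin{equation}\label{Q}
\frac1{4\pi^2}\int_M\omega\wedge\omega=-\sum_{0\le i<j\le n}\det(v_i,v_j)\,m_im_j .
\end{equation}
\end{prop}

\begin{proof}
The linear relation holds because $\alpha$ vanishes at both ends of the axis. We have $\omega\wedge\omega=-2\,d\tau\wedge d\phi\wedge d\alpha\wedge d\beta$, and $\alpha\,d\beta=O(r^{-2})$. Stokes' theorem on the half-plane gives $\int_M\omega\wedge\omega=-4\pi\ell\int_{\rho=0}\alpha\,d\beta$. By \eqref{period} and the linear relation,
\[
\int_{\rho=0}\alpha\,d\beta=\sum_j\Big(\sum_{i<j}k_im_i+\tfrac12k_jm_j\Big)l_jm_j=\frac12\sum_{i<j}(k_il_j-k_jl_i)m_im_j .
\]
Now $k_il_j-k_jl_i=\det(K,\Phi)\det(v_i,v_j)$, which proves \eqref{Q}. If all periods of $\omega$ vanish, polarizing \eqref{Q} gives $\int\omega\wedge\star\omega=0$.
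\end{proof}

\section{Constructing the harmonic forms}\label{s5}

\subsection{The recursion operator}
Let $\omega\in\HH^+$, and consider the smooth 1-form
\[
Y=\alpha\Phi^\flat-\beta K^\flat=-\lambda\gamma\,\vartheta+\lambda^{-1}\rho^2\alpha\,d\phi .
\]
Its derivative is $dY=\vartheta\wedge d(\lambda\gamma)+d\phi\wedge\big(\lambda\gamma\,d\Omega-d(\rho^2\alpha/\lambda)\big)$. From \eqref{star} and \eqref{gamma} we get
\begin{equation}\label{iY}
\iota_K(1+\star)dY=2\rho*d\alpha+2\alpha\,dz+\gamma\,d\E_+-\frac{\rho\alpha}\lambda*d\E_+ .
\end{equation}
This calculation is also valid for the constant potentials $\alpha=1$, $\beta=0$. It then reads
\[
2\,dz=\iota_K(1+\star)d\Phi^\flat-\iota_\Phi u_+ .
\]
Thus $z$ is smooth on $M$, and $z=r\cos\theta+o(r)$. Define
\[
\RR\omega=z\,\omega+\tfrac12(1+\star)\,dY .
\]

\begin{prop}\label{rec}
$\RR$ is a symmetric endomorphism of $\HH^+$.
\end{prop}

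\begin{proof}
The form $\RR\omega$ is smooth, invariant and self-dual, and it equals $d\tau\wedge\iota_K\RR\omega+d\phi\wedge\iota_\Phi\RR\omega$. By \eqref{iY},
\begin{equation}\label{iR}
\iota_K\RR\omega=d(z\alpha)+\rho*d\alpha+\tfrac12\gamma\,d\E_+-\frac{\rho\alpha}{2\lambda}*d\E_+ .
\end{equation}
Apply \eqref{gamma} to $\alpha$ and to $\E_+$. The exterior derivative of \eqref{iR} is
\[
\Big(1-\frac12-\frac12\Big)\frac\rho\lambda\,d\E_+\wedge*d\alpha+\frac{\rho\alpha}{2\lambda^2}(d\zeta+d\lambda-d\E_+)\wedge*d\E_+=0 .
\]
This computation is local. The substitution $(K,\Phi,\alpha,\beta)\mapsto(\Phi,-K,\beta,-\alpha)$ preserves $\rho$, $z$ and $Y$, so $\iota_\Phi\RR\omega$ is closed too. Hence $\RR\omega$ is closed. It is $O(r^{-1})$, so it lies in $\HH^+$ by Lemma \ref{decay}.

For $\omega'\in\HH^+$, Stokes' theorem gives
\[
\int_{r\le s}\RR\omega\wedge\omega'=\int_{r\le s}z\,\omega\wedge\omega'+\int_{r=s}Y\wedge\omega'.
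\]
The first term on the right is symmetric in $\omega$ and $\omega'$. By Lemma \ref{decay} and \eqref{beta}, $Y=qY_0+O(r^{-\epsilon})$ and $\omega'=q'\omega_0+O(r^{-2-\epsilon})$, for fixed forms $Y_0=O(1)$ and $\omega_0=O(r^{-2})$. So the antisymmetric part of the boundary term tends to zero.
\end{proof}

Write $A_+=\RR$, and let $A_-$ be the operator on $\HH^-$ obtained by reversing the orientation and the sign of $\Phi$. On $\HH=\HH^+\oplus\HH^-$ define the symmetric operators
\begin{equation}\label{Z}
Z=\begin{pmatrix}A_+&-\frac12u_+u_-^T\\[2pt]-\frac12u_-u_+^T&A_-\end{pmatrix},\qquad R=\sqrt{\rho^2+(z-Z)^2}=\begin{pmatrix}R_{++}&R_{+-}\\R_{-+}&R_{--}\end{pmatrix}.
\end{equation}
Here $u^T=(u,\cdot)$, and the square root is the non-negative one.

\subsection{The closed formula}

\begin{theorem}\label{main}
Let $(M,g)$ be a toric AF or ALF gravitational instanton with $n$ nuts, and put $n_\pm=\dim\HH^\pm$.
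\begin{enumerate}
\item[(a)] We have $n_++n_-=n$, and the eigenvalues of $Z$ are $z_1,\dots,z_n$.
\item[(b)] On the rod $z>z_n$,
\begin{equation}\label{axis}
\frac{1-\E_\pm}{1+\E_\pm}=\frac12\sum_{k=1}^{n_\pm}\frac{(u^\pm_k)^2}{z-a^\pm_k}
\end{equation}
with real $a^\pm_1<\dots<a^\pm_{n_\pm}$ and $u_k^\pm>0$. There is an orthonormal basis $\omega^\pm_k$ of $\HH^\pm$ in which $A_\pm=\operatorname{diag}(a_k^\pm)$ and $u_\pm$ has components $u^\pm_k$.
\item[(c)] The matrices $R_{\pm\pm}+\frac12u_\pm u_\pm^T$ are positive definite at every point of $M$. The basis in (b) is
\[
\omega_k^\pm=-d\big(\alpha_k^\pm(d\tau+\Omega\,d\phi)\pm\gamma_k^\pm\,d\phi\big),
\]
where $\alpha^\pm_k$ and $\gamma_k^\pm$ are the components of
\begin{equation}\label{formula}
\ba^\pm=\left(R_{\pm\pm}+\tfrac12u_\pm u_\pm^T\right)^{-1}u_\pm,\qquad\bg^\pm=\frac{R_{\pm\mp}\ba^\mp+(A_\pm-z)\ba^\pm}\lambda .
\end{equation}
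\end{enumerate}
\end{theorem}

Thus the partial fractions \eqref{axis} determine all the constants. The entries of $R$ are constant linear combinations of the distances $R_i=\sqrt{\rho^2+(z-z_i)^2}$.

\begin{proof}
By Proposition \ref{pairing}, $\HH$ is finite dimensional. Define $\HH^\pm$-valued functions $\ba^\pm$ and $\bg^\pm$ by requiring that $(\ba^\pm,\omega)$ and $(\bg^\pm,\omega)$ be the functions $\alpha$ and $\gamma$ of $\omega\in\HH^\pm$. Then $(u_\pm,\ba^\pm)=1-\E_\pm$. At infinity, $r\ba^\pm\to u_\pm$ and $\bg^\pm+u_\pm\cos\theta\to0$. Here we used Lemma \ref{decay}, \eqref{beta} and $\Omega=o(r)$.

\emph{Step 1: a linear system.} On $\rho>0$ put $w=z+i\rho$, so that $*dw=i\,dw$. Put $U_\pm=\partial_w\E_\pm/2\lambda$. Since $A_+$ is symmetric, the $dw$-component of \eqref{iR} is
\[
(A_+-w)\,\partial_w\ba^+=\tfrac12\ba^++U_+(\lambda\bg^+-i\rho\,\ba^+).
\]
Also $(Z-A_+)\partial_w\ba^+=\frac12u_-\partial_w\E_+=\lambda U_+u_-$. With $\bm\xi=\lambda(\bg^++u_-)$, this and \eqref{gamma} give
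\begin{align}
(Z-w)\,\partial_w\ba^+&=\tfrac12\ba^++U_+(\bm\xi-i\rho\,\ba^+),\label{e1}\\
\partial_w\bm\xi&=(U_++U_-)\bm\xi+i\rho\,\partial_w\ba^+-i\rho\,(U_+-U_-)\ba^+.\label{e2}
\end{align}
Introduce
\[
\bm x^\pm=R\,\ba^\pm,\qquad\bm y^\pm=\lambda(\bg^\pm+u_\mp)-(Z-z)\ba^\pm,\qquad\Lambda=R\,(Z-w)^{-1}.
\]
From $R^2=(Z-w)(Z-\bar w)$ we see that $\Lambda$ is unitary, that $\partial_wR=-\frac12\Lambda$, and that $\Lambda R=Z-\bar w$. Equation \eqref{e1} gives $\partial_w\bm x^+=U_+\Lambda(\bm\xi-i\rho\,\ba^+)$. Equations \eqref{e1} and \eqref{e2} together give $\partial_w\bm y^+=U_-(\bm\xi+i\rho\,\ba^+)$. Hence $(\bm x,\bm y)=(\bm x^+,\bm y^+)$ solves
\begin{equation}\label{lax}
\partial_w\bm x=U_+(\bm x+\Lambda\bm y),\qquad\partial_w\bm y=U_-(\bm y+\Lambda\bm x).
\end{equation}
This is the linear system of \cite{N}, with the matrix $Z$ in place of the spectral parameter. Reversing the orientation exchanges $U_+$ and $U_-$ and preserves $Z$. So $(\bm y^-,\bm x^-)$ also solves \eqref{lax}.

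\emph{Step 2: the two solutions agree.} Their difference $D$ is real, and \eqref{lax} gives
\[
|dD|\le C\lambda^{-1}(|d\E_+|+|d\E_-|)\,|D|.
\]
Along the ray $\theta=\pi/2$ we have $z=o(r)$ and $\rho/r\to1$. Hence $\bm x^\pm\to u_\pm$ and $\bm y^\pm\to u_\mp$ along this ray, so $D\to0$. Since $|d\E_\pm|=O(r^{-2})$ is integrable, Gronwall's inequality shows that $D$ vanishes on the ray, and then on all of $\rho>0$. Thus
\begin{equation}\label{key}
R\,\ba^\pm=\lambda(\bg^\mp+u_\pm)-(Z-z)\ba^\mp .
\end{equation}
The $\HH^\mp$-component of \eqref{key} is the formula for $\bg^\mp$ in \eqref{formula}. Using $2\lambda=\E_++\E_-$, the $\HH^\pm$-component is
\[
R_{\pm\pm}\ba^\pm=\big(\lambda+\tfrac12(1-\E_\mp)\big)u_\pm=\big(1-\tfrac12(u_\pm,\ba^\pm)\big)u_\pm .
\]
By continuity we have, on all of $M$,
\begin{equation}\label{lin}
\left(R_{\pm\pm}+\tfrac12u_\pm u_\pm^T\right)\ba^\pm=u_\pm .
\end{equation}

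\emph{Step 3: positivity.} Suppose that $e\in\HH^\pm$ satisfies $A_\pm e=ke$ and $(u_\pm,e)=0$. Then $Ze=ke$. Pairing \eqref{lin} with $e$ gives $\sqrt{\rho^2+(z-k)^2}\,(\ba^\pm,e)=0$. So the potential of $e$ vanishes, and $e=0$. It follows that $A_\pm$ has simple spectrum and that $u_\pm$ has a non-zero component along each eigenvector. We choose unit eigenvectors $\omega_k^\pm$ for which these components are positive.

The matrix in \eqref{lin} is non-negative. A vector $e$ in its kernel has $(u_\pm,e)=0$ and $Re=0$. The latter implies $Ze=ze$, hence $A_\pm e=ze$, and so $e=0$. This proves (c).

\emph{Step 4: the spectrum of $Z$.} By \eqref{formula}, the restriction of
\[
\lambda=1-\tfrac12(u_+,\ba^+)-\tfrac12(u_-,\ba^-)
\]
to the axis is a smooth function of $z$ away from the eigenvalues of $Z$. If $z_i$ were not an eigenvalue, then $\lambda\ge0$ and $\lambda(p_i)=0$ would give $\lambda=O(|z-z_i|^2)$ on the axis. Let $s$ be the distance from $p_i$. Since $z$ is smooth and invariant, $z-z_i=O(s^2)$. Thus $\lambda=O(s^4)$ on both $B_{i-1}$ and $B_i$, whose tangent planes span $T_{p_i}M$. This forces $\nabla K(p_i)=0$, and so $K=0$, a contradiction. Hence $z_1,\dots,z_n$ are all eigenvalues. As $\dim\HH\le n$, (a) follows.

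On the rod $z>z_n$ we now have $R_{\pm\pm}=z-A_\pm$. Put $h=(u_\pm,(z-A_\pm)^{-1}u_\pm)$. Then \eqref{lin} gives $1-\E_\pm=h/(1+h/2)$, which is \eqref{axis}.
\end{proof}

\subsection{The anti-self-dual instantons}
By Theorem \ref{main}(a), the embedding of Proposition \ref{pairing} is an isomorphism onto the hyperplane. So $(n_+,n_-)$ is the signature of the form \eqref{Q} on that hyperplane. Also $j$ is onto, with kernel $\R\,dK^\flat$. Let $\bm\pi_j\in\R^{n_-}$ be the vector of periods $\frac1{2\pi}\int_{B_j}\omega_k^-$. By \eqref{period},
\[
\bm\pi_j=\frac{\ba^-(p_{j+1})-\ba^-(p_j)}{k_j},\qquad1\le j\le n-1.
\]
If $k_j=0$, one replaces $\ba^-$ by $\Omega\ba^--\bg^-$ and $k_j$ by $l_j$.

\begin{cor}
Let $P$ be the $U(1)$-bundle with $\int_{B_j}c_1(P)=m_j$ for $1\le j\le n-1$. Its anti-self-dual instantons, up to gauge equivalence, correspond to the solutions $x\in\R^{n_-}$ of $x\cdot\bm\pi_j=m_j$. The gauge potential and the action are
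\[
\mathcal A=-(x\cdot\ba^-)(d\tau+\Omega\,d\phi)+(x\cdot\bg^-)\,d\phi,\qquad\int_MF\wedge\star F=8\pi\ell\,|x|^2 .
\]
If $n_+\ge1$, a solution is unique, and it exists exactly when $m$ satisfies $n_+-1$ independent linear conditions. If $n_+=0$, every bundle carries a one-parameter family.
\end{cor}

\begin{proof}
It remains only to note that $dK^\flat\in\HH^-$ exactly when $u_+=0$. By Theorem \ref{main}(b), this means $n_+=0$.
\end{proof}

When $n_+\geq1$, these instantons contribute $\sum_x\exp(2i\ell\varsigma|x|^2)$ to the classical Maxwell partition function of \cite{BK}. Here $\varsigma$ is the complex coupling, and $x$ runs over the vectors with integer periods.

\begin{remark}
For $n_+=0$, \eqref{formula} gives the multi-Taub-NUT potentials $(u_i/R_i)\big/\big(1+\frac12\sum_ku_k^2/R_k\big)$ of \cite{Ru}. For Kerr, $|u_\pm|^2=2m$ and $A_\pm=\mp a$, and one finds $\alpha^\pm=\sqrt{2m}/(r\pm a\cos\theta)$ in Boyer-Lindquist coordinates. Whenever $n_+=1$, the denominator of $\alpha^+$ is a positive constant plus a convex combination of the $R_i$. On the axis this is a piecewise linear function of the kind used by Biquard and Gauduchon \cite{BG}. For Chen-Teo, $(n_+,n_-)=(1,2)$, and the third form of \cite{BK} is a combination of $u_-$ and $A_-u_-$.
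\end{remark}

\begin{remark}
The Li-Sun manifold $X_k$ has $b_2=k$, $b^+=\lfloor(k-1)/2\rfloor$ and $b^-=\lfloor k/2\rfloor$. For $k\geq3$ it therefore has bundles with no anti-self-dual instanton, in either orientation. By \cite[Theorem A]{ADN}, a simply connected toric instanton with a finite non-zero number of fixed points is AF, ALF or ALE. We have not treated the ALE case.
\end{remark}

\section{A characterization of the Kerr and Chen-Teo metrics}\label{s6}

\begin{theorem}\label{rigid}
For a stationary AF gravitational instanton, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $U(1)$-bundle carries an anti-self-dual instanton.
\item[(ii)] $b^+=0$.
\item[(iii)] The metric is Kerr (including Schwarzschild), or Chen-Teo with the orientation used in \cite{BK}.
\end{enumerate}
\end{theorem}

Theorem \ref{general} gives the equivalence of (i) and (ii), and (iii) implies (ii) by inspection. To prove that (ii) implies (iii), we bound a sum over the zeros of $K$ from both sides.

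\subsection{The zeros of $K$}
In this section, nuts and bolts are the isolated and the two-dimensional components of the zero set of $K$. At a nut, $K$ rotates two orthogonal planes with angular speeds $\kappa_1$ and $\kappa_2$, the planes being oriented compatibly with $M$. Call the nut positive or negative according to the sign of $\kappa_1\kappa_2$, and put $t_i=2\pi/|\kappa_i|$. Let $t_*\in(0,\infty]$ be the minimal period of $K$. Bolts occur only if $t_*<\infty$, and their normal planes rotate with speed $2\pi/t_*$. Define
\[
S=\sum_{\text{positive nuts}}(t_1+t_2)-\sum_{\text{negative nuts}}|t_1-t_2|+\sum_{\text{bolts}}2t_* .
\]

\begin{lemma}\label{count}
If $t_*<\infty$, every two-dimensional component of the fixed set of a non-trivial subgroup of the circle is a sphere or a plane. In all cases, $b^++1$ is the number of positive nuts plus the number of bolts.
\end{lemma}

\begin{proof}
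By Lefschetz duality, $H_*(M;\Z)$ is free and lies in degrees $0$ and $2$. A surface as in the statement is a component of the fixed set $F$ of some $\Z_p$ with $p$ prime. Smith theory \cite[Ch.~III]{Br} gives
\[
\sum_ib_i(F;\Z_p)\le\sum_ib_i(M;\Z_p)=\chi(M)=\chi(F).
\]
So $b_1(F;\Z_p)=0$. Since $F$ is orientable when $p$ is odd, the first claim follows.

For $\omega\in\HH$ and $\vartheta=K^\flat/\lambda$, the form $\omega+d(\alpha\vartheta)$ is annihilated by $\iota_K$, so its square vanishes. Hence $\omega\wedge\omega=-d(2\alpha\vartheta\wedge\omega+\alpha^2\vartheta\wedge d\vartheta)$. By Lemma \ref{decay} there is no boundary term at infinity, and we obtain the localization formula \cite{AB}. A nut $x$ contributes $4\pi^2\alpha(x)^2/\kappa_1\kappa_2$ to $\int\omega\wedge\omega$. A bolt $B$ contributes $\pm2t_*\alpha(B)\int_B\omega$ plus a fixed multiple of $\alpha(B)^2$, which is a form of signature $(1,1)$.

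The numbers $\alpha(x)$, $\alpha(B)$ and $\int_B\omega$ thus define a linear map from $\HH$ that preserves pairings, and so is injective. Bolts are spheres, so the target has dimension $\chi(M)=b_2+1=\dim\HH$. The map is therefore an isomorphism. Comparing signatures proves the second claim.
\end{proof}

\begin{lemma}\label{upper}
If $b^+=0$, then $S\le2\ell$.
\end{lemma}

\begin{proof}
There is either one positive nut and no bolt, or one bolt and no positive nut.

Suppose first that $t_*=\infty$. The closure of the flow of $K$ is then a 2-torus. Its orbit space is a simply connected non-compact surface with one end, whose boundary is a single line through all the nuts. The periods of $K$ along the successive edges of this line start and finish with $\ell$. At each nut, $t_1$ and $t_2$ are the periods on the adjacent edges. The triangle inequality on either side of the positive nut gives $S\le2\ell$.

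Now let $t_*<\infty$. At a nut, $t_i=t_*/k_i$ with coprime positive integers $k_i$. Also $\ell=t_*/p$ for a positive integer $p$. If $p=1$, then $S\le2t_*=2\ell$. Assume $p\geq2$. We follow chains of isotropy surfaces, as in \cite{Fi}.

The part of the end with $\theta=\pi$ lies in a surface $C_0$ with isotropy $\Z_p$. By Lemma \ref{count} this is a plane, so it contains one nut. If that nut is negative and its other weight $k$ is at least $2$, continue along the surface $C_1$ with isotropy $\Z_k$, and so on. Each nut lies on at most two such surfaces. So the chain stops in one of three ways:
\begin{enumerate}
\item at the positive nut;
\item at a negative nut whose other weight is $1$;
\item by returning to infinity along $\theta=0$.
\end{enumerate}

We rule out (3). Let $C_j$ have isotropy $\Z_{k_j}$, where $k_j\ge2$. Orient $C_j$ by $K$ followed by the direction of travel, and orient its normal planes using the orientation of $M$. The map $\exp(t_*K/k_j)$ rotates these planes through an angle $2\pi c_j/k_j$. Let $d_j\in(0,k_j)$ be the inverse of $c_j$ modulo $k_j$.

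At the nut joining $C_{j-1}$ to $C_j$, give both tangent planes the orientation in which $K$ rotates positively. Their product is opposite to the orientation of $M$, because the nut is negative. The chosen orientation agrees with this one on $C_{j-1}$ and is opposite to it on $C_j$. Hence $c_{j-1}\equiv-k_j\pmod{k_{j-1}}$ and $c_j\equiv k_{j-1}\pmod{k_j}$. It follows that
\[
d_jk_{j-1}-d_{j-1}k_j\equiv1\pmod{k_{j-1}k_j}.
\]
The left side has absolute value at most $k_{j-1}k_j-k_{j-1}-k_j$, so it equals $1$. Thus $d_j/k_j$ increases strictly along the chain. But $\exp(\ell K)$ acts on the end as a single rotation of $\R^3$, so the first and last values of $d_j/k_j$ are equal. This is a contradiction.

Hence the chains from $\theta=\pi$ and $\theta=0$ are each of type (1) or (2), and they share no surface and no negative nut. For each chain, let $t$ be the period of $K$ on its last surface in case (1), and let $t=t_*$ in case (2). Its negative nuts contribute at most $\ell-t$ to $S$. The positive nut or the bolt contributes at most the sum of the two values of $t$. So $S\le2\ell$.
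\end{proof}

\subsection{The divergence identity}

\begin{lemma}\label{lower}
We have $S\geq2\ell$. If equality holds, then $W^+$ has a repeated eigenvalue at every point, and $W^+\not\equiv0$.
\end{lemma}

\begin{proof}
Since $\chi(M)>0$, the field $K$ has a zero, so $dK^\flat\neq0$. This form lies in the null line $\ker j$, so $\omega:=u_+\ne0$. Put
\[
\alpha=1-\E_+,\qquad f=|\omega|/\sqrt2,\qquad L=\Delta+\lambda^{-1}\langle d\alpha,d\,\cdot\,\rangle .
\]
By \eqref{pde}, $L\alpha=0$ and $\Delta\alpha=-f^2$. In particular $\alpha>0$.

The Killing equation gives $\nabla_X\omega=4W^+(K\wedge X)$. Since $\omega$ decays, it is not parallel, so $W^+\not\equiv0$. Write $|W^+|^2$ for the sum of the squared eigenvalues. Then $|\nabla\omega|^2=8\lambda|W^+|^2$ and $d(f^2)=4\iota_KW^+\omega$. The Weitzenb\"ock formula $\nabla^*\nabla\omega=2W^+\omega$ now yields
\[
L(f^2)=8\lambda|W^+|^2,\qquad|df|^2=4\lambda\,|W^+\omega|^2/|\omega|^2 .
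\]
As $W^+$ is trace-free, $|W^+|^2|\omega|^2\geq\frac32|W^+\omega|^2$, and equality requires a repeated eigenvalue. So on the open dense set $U=\{f>0,\ \lambda>0\}$,
\[
L\sqrt f=\tfrac14f^{-3/2}\big(L(f^2)-3|df|^2\big)\geq0 .
\]
For $\psi=f/\alpha$ it follows that on $U$
\begin{equation}\label{sub}
L\psi=\frac{2\sqrt f}\alpha L\sqrt f+2\alpha\,\big|d(\sqrt f/\alpha)\big|^2\geq0 .
\end{equation}
The function $\psi$ is locally Lipschitz, and $\max(\psi,\varepsilon)$ is a subsolution for each $\varepsilon>0$. Hence $L\psi$ is a non-negative measure on $\{\lambda>0\}$.

Up to sign, $\star d\zeta=\lambda^2\vartheta\wedge d\vartheta$ with $\vartheta=K^\flat/\lambda$, so $\lambda^{-2}\nabla\zeta$ is divergence free. Using $Lf=\alpha L\psi+2\langle d\alpha,d\psi\rangle$, we find that
\[
\Psi=2\nabla\psi+\lambda^{-1}\nabla f-\lambda^{-2}f\,\nabla\zeta\qquad\text{satisfies}\qquad\operatorname{div}\Psi=(2+\alpha/\lambda)L\psi\geq0 .
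\]
We compute the total mass of $\operatorname{div}\Psi$ from the fluxes of $\Psi$. Below, $s$ is the distance from a nut or bolt, and fluxes are taken in the direction of increasing $r$ or $s$.

\emph{Infinity.} Lemma \ref{decay} applies with $q=(u_+,u_+)>0$, and $f=|d\alpha|/\sqrt\lambda$. So $\psi=r^{-1}+O_1(r^{-1-\epsilon})$, and the flux tends to $-8\pi\ell$.

\emph{A nut.} Here $f\to2|\kappa_1+\kappa_2|$. To leading order $\partial_s\zeta=2\kappa_1\kappa_2s$ and $\lambda=s^2(\kappa_1^2\sin^2\eta+\kappa_2^2\cos^2\eta)$, where $\eta$ is the Hopf angle on the small sphere. Only the last term of $\Psi$ contributes. The flux tends to
\[
-2|\kappa_1+\kappa_2|\int_0^{\pi/2}\frac{8\pi^2\kappa_1\kappa_2\sin\eta\cos\eta\,d\eta}{(\kappa_1^2\sin^2\eta+\kappa_2^2\cos^2\eta)^2}=-8\pi^2\frac{|\kappa_1+\kappa_2|}{\kappa_1\kappa_2}.
\]

\emph{A bolt.} Use an oriented parallel frame along a normal geodesic, with $e_3=\partial_s$ and $K=\kappa s\,e_4+O(s^3)$, where $\kappa=2\pi/t_*$. Let $\sigma$ and $\sigma'$ be the $e_3\wedge e_4$ and $e_1\wedge e_2$ components of $\mathrm{Rm}(e_3\wedge e_4)$ on the bolt. Since $g$ is Einstein and the bolt is totally geodesic, $\sigma$ is its Gauss curvature. Integrating $\nabla_XdK^\flat=2\,\mathrm{Rm}(K\wedge X)$ gives
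\[
\partial_sf=-2\kappa s(\sigma+\sigma')+O(s^2),\qquad\partial_s\zeta=-\kappa^2s^3\sigma'+O(s^4),\qquad f\to2\kappa .
\]
So $\langle\Psi,e_3\rangle=-2\sigma/\kappa s+O(1)$. By Gauss-Bonnet the flux tends to $-16\pi^2/\kappa=-8\pi t_*$.

Altogether, the mass of $\operatorname{div}\Psi$ is $4\pi(S-2\ell)$. So $S\geq2\ell$. If equality holds, \eqref{sub} gives $L\sqrt f=0$ on $U$. Then $W^+$ has a repeated eigenvalue on $U$, and by density everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $b^+=0$. Lemmas \ref{upper} and \ref{lower} show that $W^+\not\equiv0$ and that $W^+$ has at most two distinct eigenvalues at each point. Derdzi\'nski \cite[Prop.~5]{D} proved that such an Einstein metric on a simply connected manifold has $W^+\neq0$ everywhere and is conformally K\"ahler. So $g$ is Hermitian and not K\"ahler. By Li's classification \cite{Li}, a Hermitian non-K\"ahler gravitational instanton with non-Euclidean volume growth is Kerr, Chen-Teo, Taub-bolt or reversed Taub-NUT. The last two have $S^3$ at infinity and are not AF. The condition $b^+=0$ fixes the orientation of Chen-Teo.
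\end{proof}

\begin{remark}
We do not know whether Theorem \ref{rigid} holds without the Killing field. By Theorem \ref{general}, that statement would include the uniqueness of Kerr among all AF gravitational instantons on $\R^2\times S^2$.
\end{remark}

\end{document}
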